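# Hybrid mesons and baryons in weakly coupled QCD in anti-de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice QCD indicates that the lightest hybrid mesons and baryons share a single chromomagnetic gluonic excitation, but analytic accounts of this pattern have relied on models. We derive it from the QCD Lagrangian in a controlled setting: anti-de Sitter space of small radius, with the boundary condition that admits only color singlets. We obtain the complete order-$\alpha_s$ excitation energies of the lightest hybrid mesons and baryons, in closed form and for any quark mass. The mesons reproduce the level ordering found on the lattice. The gluonic excitation energy is the same in mesons and baryons except for one small, explicit term. The continuation to flat space is not computed.

**Keywords:** Hybrids, Glueballs, QCD, Anti-de Sitter space, Spectroscopy

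## Objectives

- Describe a limit of QCD in which hybrids are sharply defined and their energies can be calculated analytically.
- Compute the lightest glueballs, hybrid mesons and hybrid baryons to order $\alpha_s$, self-energies included.
- Determine how far the gluonic excitation is common to mesons and baryons.

## 1 Introduction

The current picture of gluonic excitations, reviewed by Dudek [1], comes from lattice QCD. The lightest hybrid mesons form a supermultiplet with $J^{PC}=(0,1,2)^{-+},1^{--}$ [2,3]. The lightest hybrid baryons are five nucleons and two $\Delta$ states of positive parity [4]. Both sets look like color-octet quarks coupled to a $1^{+-}$ excitation, whose energy seems to be about the same in mesons and baryons and to depend little on the quark mass. These are numerical observations, with hybrid character inferred from operator overlaps.

Models do not agree on this pattern. The flux-tube model gives a different baryon multiplet [5], and a recent constituent model makes the lightest hybrid baryon negative in parity [6]. The bag model finds the lattice quantum numbers, and its order-$\alpha_s$ splittings [7,8] are the closest precursor of the present work. But its wall breaks translation invariance, producing spurious states, and its self-energies are fitted or omitted.

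Anti-de Sitter space (AdS) provides an infrared cutoff with as many symmetries as flat space [9]. When its radius $L$ satisfies $L\Lambda_{\rm QCD}\ll1$, asymptotic freedom makes the theory weakly coupled. With a Neumann boundary condition only color singlets exist at any $L$, and the spectrum is conjectured to connect smoothly to that of flat space [10]. To our knowledge, the order-$\alpha_s$ levels computed so far with this boundary condition are those of the lightest singlet scalars, in Yang-Mills theory [11], QCD [12] and QED [13].

Here we compute the hybrids, using Hamiltonian perturbation theory in AdS [14]. The main results are Eqs. (19) and (24). They give the fine structure of both multiplets, with no parameter beyond $\alpha_s$ and the quark mass, and Eq. (25) gives the precise sense in which their gluonic excitation is the same. We use two published consequences of Ward identities:

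- **(W1)** In pure $SU(N_c)$ Yang-Mills theory with the Neumann condition, the lightest scalar has $EL=4+11N_cg^2/24\pi^2+O(g^4)$ [11].
- **(W2)** With two or more massless flavors, the boundary condition breaks chiral symmetry, and the flavor-adjoint pseudoscalar has $EL=3$ exactly [12,15]. We need this only for absolute energies at zero quark mass.

After setting up the calculation we treat glueballs, which fix the gluon self-energy, and then hybrid mesons and hybrid baryons.

## 2 QCD in a small anti-de Sitter space

We set $L=1$ and take $n_f$ flavors of common mass $m\ge0$, held fixed as $g\to0$. We write
$$\lambda=\frac{\alpha_s}{\pi}=\frac{g^2}{4\pi^2},\qquad s=\sin r,\quad c=\cos r,\quad \vec x=s\,\hat r .$$
The metric is $(-dt^2+dr^2+s^2d\Omega^2)/c^2$ with $0\le r<\pi/2$. A Weyl rescaling removes the factor $1/c^2$, leaving a hemisphere of $S^3$ on which the quark mass is $m/c$. The Neumann condition is $E_r=\vec B_\perp=0$ at $r=\pi/2$, so Gauss's law allows only color singlets. The quark-gluon coupling is $-g\int\psi^\dagger t^a\vec\alpha\,\psi\cdot\vec A^a$, and $\vec B^a=\nabla\times\vec A^a+\tfrac g2f^{abd}\vec A^b\times\vec A^d$.

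Consider a quark spinor $s^{-1}(R_1\Omega_k,\ iR_2\sigma_r\Omega_k)$, where $\Omega_k$ is a spherical spinor with Dirac quantum number $k$. The one-particle Hamiltonian acts as
$$h:\ (R_1,R_2)\mapsto\Big(R_2'-\frac ksR_2+\frac mcR_1,\ -R_1'-\frac ksR_1-\frac mcR_2\Big),\tag{1}$$
with $R_1\simeq R_2\propto c^m$ at the boundary. The lowest mode has $k=-1$ and energy $\omega=m+\frac32$:
$$\psi_\chi=\sqrt n\begin{pmatrix}\cos\frac r2\,\chi\\ i\sin\frac r2\,\sigma_r\chi\end{pmatrix},\qquad n=\frac{c^{2m}}{4\pi I_m},\qquad I_m=\int_0^{\pi/2}\! s^2c^{2m}dr=\frac{\sqrt\pi\,\Gamma(m+\frac12)}{4\,\Gamma(m+2)} .\tag{2}$$
Its charge density is $n$ and its current is $2n\,\vec S\times\vec x$. Averages over $n$ give $\langle s^2\rangle=\frac{3}{2(m+2)}$ and $\langle s^4\rangle=\frac{15}{4(m+2)(m+3)}$.

For a gauge field $\vec A=(\vec e\times\hat r)\,p(r)/s$ one has
$$\nabla\times\vec A=\frac{2p}{s^2}\,e_r\hat r+\frac{p'}{s}\,\vec e_\perp,\qquad \nabla\times\nabla\times:\ p\mapsto-p''+\frac{2p}{s^2},\tag{3}$$
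and the boundary condition is $p'(\pi/2)=0$. The choice $p=s^2$ is a mode of energy 2. Since $\int|\vec e\times\vec x|^2=\frac{\pi^2}{2}|\vec e|^2$, its normalized form is
$$\vec A^a=\vec y^{\,a}\times\vec x,\qquad \vec y^{\,a}=\frac{1}{\sqrt2\,\pi}\big(\vec\xi^{\,a}e^{-2it}+{\rm h.c.}\big),\tag{4}$$
where $\vec\xi^{\,a}$ annihilates a gluon. The full sphere has six lowest gluon modes, and the three in Eq. (4) are those that obey the Neumann condition. They have $J^{PC}=1^{+-}$. The lightest gluonic excitation is therefore chromomagnetic.

States fall into representations of the isometry group $SO(3,2)$. A hadron is a *primary* state, and its descendants describe its center-of-mass motion. The one-quark states are generated freely from Eq. (2) by three commuting raising operators $\vec P$ with $J^P=1^-$. For a $q\bar q$ pair, $\vec P_1+\vec P_2$ generates descendants, so primaries correspond to polynomials in $\vec P_1-\vec P_2$. This is exactly the counting of the oscillator quark model, with $P=(-1)^{\ell+1}$ and $C=(-1)^{\ell+S}$. Hence no $q\bar q$ primary is exotic.

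The first flavor-nonsinglet mesons that are not $q\bar q$ occur at energy $2\omega+2$, below the four-quark energy $4\omega$. They have a quark, an antiquark and a gluon in their lowest modes, and their quantum numbers are
$$(0^{-+}\oplus1^{--})\otimes1^{+-}=1^{--}\oplus(0,1,2)^{-+}.$$

We now turn on the coupling, in Coulomb gauge, for states in which every particle occupies its lowest mode. No such particle has enough energy to split. At order $g$, a degenerate state could therefore be reached only by fusion, $qg\to q$ or $q\bar q\to g$. We will find in Section 4 that both amplitudes vanish.

At order $g^2$, products of two vertices with no contraction cancel between their two time orderings. What remains are one-body terms and tree-level terms with four legs. Among the latter, a $3\to1$ process would violate quark number or leave a colored state. In a $2\to2$ process, energy conservation keeps the particles in their lowest modes. The one exception is $q\bar q\leftrightarrow gg$, which needs a flavor singlet and an integer $2m$. Apart from this case,
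$$H=H_0+\lambda\sum_i\epsilon_i+\sum_{i<j}H_{ij}.\tag{5}$$
In particular, hybrids do not mix at this order with the $q\bar q$ or $qqq$ states that are degenerate with them. By rotational and color symmetry the self-energies $\epsilon_q$ and $\epsilon_g$ are numbers. They contain all loop effects, including the anomaly of the Weyl rescaling.

Two rules give the static exchanges. Let $T_i$ be the color generator of particle $i$, and $Q_i(r)$ the fraction of its charge inside radius $r$. Gauss's law gives the monopole Coulomb energy
$$\lambda\,T_i\!\cdot\!T_j\ \pi\!\int_0^{\pi/2}\frac{Q_iQ_j}{s^2}\,dr=\lambda\,T_i\!\cdot\!T_j\ \pi\!\int_0^{\pi/2}\!\cot r\,(Q_iQ_j)'\,dr .\tag{6}$$
The magnetic energy is $-g^2\int\vec J^a_i\cdot\vec A^a_j$, where $\nabla\times\nabla\times\vec A_j^a=\vec J_j^a$.

## 3 Glueballs

The color density of a gluon in the mode (4) is a matrix in its spin indices,
$$T^a\,\frac{2}{\pi^2}\Big[\tfrac23s^2\delta_{ij}-\big(x_ix_j-\tfrac13s^2\delta_{ij}\big)\Big].\tag{7}$$
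The first term has $Q_g'=16s^4/3\pi$, and Eq. (6) gives $\frac{13}{18}\lambda\,T_1\!\cdot\!T_2$ for two gluons.

The second term is a Neumann eigenfunction of $-\nabla^2$ with eigenvalue 8. The integral of a product of two of its traceless tensors is $\frac{\pi^2}{24}\mathcal Q$, where $\mathcal Q=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\frac23\delta_{ij}\delta_{kl}$. This term therefore contributes $\frac1{12}\lambda\,T_1\!\cdot\!T_2\,\mathcal Q$. The eigenvalue of $\mathcal Q$ is $\frac{10}{3}$ for $J=0$ and $\frac13$ for $J=2$.

Define $\vec W^a=f^{abd}\vec y^{\,b}\times\vec y^{\,d}$, whose static part is $-T^a\vec S/\pi^2$. Varying the cubic vertex and using Eq. (3) gives the gluon's color current,
$$\vec J^a=-f^{abd}\Big[\tfrac12\nabla\times(\vec A^b\times\vec A^d)+\vec A^b\times(\nabla\times\vec A^d)\Big]=-\tfrac32\vec W^a\times\vec x\ \to\ \frac{3}{2\pi^2}\,T^a\,\vec S\times\vec x .\tag{8}$$
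This has the shape of the lowest mode, so the field it produces is $\vec J^a/4$. The magnetic energy of two gluons is then $-\frac98\lambda\,T_1\!\cdot\!T_2\,\vec S_1\!\cdot\!\vec S_2$.

The quartic vertex is $\frac{g^2}{8}\int s^4W_r^aW_r^a=\frac{5\pi^2g^2}{192}\vec W^a\!\cdot\!\vec W^a$. It contributes $+\frac5{24}\lambda\,T_1\!\cdot\!T_2\,\vec S_1\!\cdot\!\vec S_2$. All terms in which the pair annihilates through $f^{abd}$ vanish on a color singlet. For such a pair, altogether,
$$H_{gg}=-N_c\lambda\Big[\tfrac{13}{18}+\tfrac1{12}\mathcal Q-\tfrac{11}{12}\vec S_1\!\cdot\!\vec S_2\Big]=N_c\lambda\times\begin{cases}-\frac{17}{6}&J=0,\\[2pt] +\frac16&J=2.\end{cases}\tag{9}$$

In pure Yang-Mills theory, (W1) states that $2\epsilon_g-\frac{17}6N_c=\frac{11}6N_c$. With quarks, the extra contribution to $\epsilon_g$ is a quark loop, proportional to the one in QED. In QED the lowest photon corresponds to the dual of the boundary field strength. This is a current conserved by the Bianchi identity, so its energy is exactly 2 and the loop contributes nothing. For any $n_f$ and $m$, therefore,
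$$\epsilon_g=\tfrac73N_c .\tag{10}$$

The glueball energies are
$$E(0^{++})=4+\tfrac{11}{6}N_c\lambda,\qquad E(2^{++})=4+\tfrac{29}{6}N_c\lambda .\tag{11}$$
The first is our input and the second is a prediction, which places the tensor above the scalar as on the lattice. For $m>0$ no positive-parity $q\bar q$ state has energy 4, so quarks leave Eq. (11) unchanged at this order. For $m=0$ these states can mix with $P$-wave $q\bar q$ states.

## 4 Hybrid Mesons

We need the interaction of two quarks, and that of a quark with a gluon. Antiquarks follow by charge conjugation.

For two quarks, $Q_q'=s^2c^{2m}/I_m$. One further integration by parts in Eq. (6) gives the Coulomb coefficient
$$u=\frac{\pi I_{2m+1}}{(m+1)I_m^2}=\frac{2\sqrt\pi\,\Gamma(2m+\frac32)\,\Gamma(m+1)^2}{\Gamma(2m+2)\,\Gamma(m+\frac12)^2}.\tag{12}$$

For the magnetic term, the Neumann Green function of the radial operator in Eq. (3) is
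$$\mathcal G=K(r_<)\Big[\cot r_>+\tfrac2\pi K(r_>)\Big],\qquad K=1-r\cot r .$$
The energy is $-g^2\,T_1\!\cdot\!T_2\,\vec S_1\!\cdot\!\vec S_2\,\frac{8\pi}{3}\iint(2s^2n)\,\mathcal G\,(2s^2n)$. Using $\int s^2c^{2m}K\,dr=I_m/(2m+2)$, the double integral equals
$$\frac{1}{4\pi^2I_m^2}\Big[\frac{I_{2m+1}}{4(m+1)^2}+\frac{I_m^2}{2\pi(m+1)^2}\Big].$$
Hence
$$H_{qq}=\lambda\,T_1\!\cdot\!T_2\big[u-\zeta\,\vec S_1\!\cdot\!\vec S_2\big],\qquad \zeta=\frac{2u}{3(m+1)}+\frac{4}{3(m+1)^2}.\tag{13}$$
At $m=0$ we have $u=1$ and $\zeta=2$. Then (W2) fixes $\epsilon_q=\frac54C_F$, where $C_F=(N_c^2-1)/2N_c$, and so $E_\rho=3+2C_F\lambda$.

For a quark and a gluon, put $X=\vec S_q\cdot\vec S_g$. The quark density is spherical, so only the monopole Coulomb term contributes. Its coefficient is
$$v=\tfrac43\langle1-s^4\rangle+\frac{8\langle s^2c^2\rangle}{3(m+1)}=\frac43-\frac1{(m+1)(m+2)} .\tag{14}$$
The quark current in the field $\vec J^a/4$ of Eq. (8) has energy $-2\lambda\langle s^2\rangle\,T_q\!\cdot\!T_g\,X$.

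There remain the two Compton graphs. Let the gluon change from color $a$ and polarization $\vec e$ to color $b$ and polarization $\vec e\,'$, and let $V_e=\vec\alpha\cdot(\vec e\times\vec x)$. The graphs give
$$2\lambda\Big[D\,\big\langle V_{e'}^\dagger\,(\omega+2-h)^{-1}V_e\big\rangle+D'\,\big\langle V_e\,(\omega-2-h)^{-1}V_{e'}^\dagger\big\rangle\Big],$$
with color factors $D=t^bt^a$ and $D'=t^at^b=D+T_q\!\cdot\!T_g$. The negative-energy part of each resolvent accounts for intermediate pairs.

The sums over intermediate states can be done exactly. From Eq. (2),
$$V_e\psi_\chi=\sqrt n\,s\begin{pmatrix}\sin\frac r2\,\eta\\ i\cos\frac r2\,\sigma_r\eta\end{pmatrix},\qquad \eta=\vec\sigma\cdot\vec e_\perp\,\chi .$$
The spinor $\eta$ is the sum of $\frac23\vec\sigma\cdot\vec e\,\chi$, which has $k=-1$, and a spinor with $k=2$. Substitution in Eq. (1) shows that
$$(h+\omega+1)\ s^2c^m\big(\sin\tfrac r2,\cos\tfrac r2\big)=(2-k)\ sc^m\big(\cos\tfrac r2,\sin\tfrac r2\big).$$
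It follows that
$$V_e\psi_\chi=\frac{\psi_{\vec\sigma\cdot\vec e\,\chi}}{m+2}+\phi,\qquad h\phi=-(\omega+1)\phi .\tag{15}$$
Only two intermediate energies occur. Neither is $\omega+2$, so the resonant amplitude $qg\to q$ vanishes, as claimed in Section 2.

The angular average of $\eta'^\dagger\eta$ is $\frac23(1-X)$, so the total weight $\langle V_{e'}^\dagger V_e\rangle$ is $(1-X)/(m+2)$. The first term of Eq. (15) carries $(1-2X)/(m+2)^2$ of this, and $\phi$ carries the rest. The direct graph has energy denominators $2$ and $2(m+3)$. The crossed graph has denominators $-2$ and $2(m+1)$, with $X\to-X$. Adding all terms,
$$H_{qg}=\lambda\left[T_q\!\cdot\!T_g\Big(v-\frac{3X}{m+2}\Big)+D\,\frac{2-3X}{(m+2)(m+3)}-D'\,\frac{X}{(m+1)(m+2)}\right].\tag{16}$$

In a hybrid meson the color factors are
$$T_q\!\cdot\!T_{\bar q}=\frac1{2N_c},\qquad T_q\!\cdot\!T_g=-\frac{N_c}2,\qquad D=C_F,\qquad D'=-\frac1{2N_c}.$$
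We measure energies from $\bar M=\frac14(E_\pi+3E_\rho)=2\omega+\lambda(2\epsilon_q-C_Fu)$, so that $\epsilon_q$ cancels. Define
$$\mathcal E_M=2+\lambda\left[N_c\Big(1+\frac u2+\frac1{(m+1)(m+2)}\Big)+\frac{4C_F}{(m+2)(m+3)}\right],\tag{17}$$
$$\kappa=\frac1{m+2}\left[\frac{3N_c}2-\frac{3C_F}{m+3}+\frac1{2N_c(m+1)}\right].\tag{18}$$
With $\vec S=\vec S_q+\vec S_{\bar q}$, the spin-dependent part of Eq. (5) is $\lambda\big[\kappa\,\vec S_g\!\cdot\!\vec S-\frac{\zeta}{2N_c}\vec S_q\!\cdot\!\vec S_{\bar q}\big]$. The flavor-nonsinglet hybrids therefore have
$$\boxed{\ \begin{aligned}E(1^{--})&=\bar M+\mathcal E_M+\frac{3\zeta}{8N_c}\lambda,\\ E(J^{-+})&=\bar M+\mathcal E_M+\Big[\frac{J(J+1)-4}{2}\,\kappa-\frac{\zeta}{8N_c}\Big]\lambda .\end{aligned}\ }\tag{19}$$

For three colors and massless quarks, writing $E=E_0+\gamma\,\alpha_s/\pi$:

| | $\pi$ | $\rho$ | $0^{-+}$ | $1^{-+}$ | $1^{--}$ | $2^{-+}$ |
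|---|---|---|---|---|---|---|
| $E_0$ | 3 | 3 | 5 | 5 | 5 | 5 |
| $\gamma$ | 0 | 8/3 | 197/36 | 257/36 | 329/36 | 377/36 |

Since $\kappa$ and $\zeta$ are positive, for every $m$ the $0^{-+}$ is the lightest hybrid and the exotic $1^{-+}$ is next. For $N_c=3$, the $1^{--}$ lies below the $2^{-+}$ when $\zeta/6<\kappa$. Log-convexity of the gamma function gives $u\le\sqrt{\pi(2m+1)}$. For $m\le70$ we then have
$$(m+2)\frac\zeta6\le\tfrac19\Big[\sqrt{2\pi}\big(\sqrt{m+1}+1\big)+4\Big]<\tfrac{19}{6}\le(m+2)\kappa .$$
Throughout this range,
$$E(0^{-+})<E(1^{-+})<E(1^{--})<E(2^{-+}).\tag{20}$$
The upper two levels eventually cross, because $\zeta\sim m^{-1/2}$ while $\kappa\sim m^{-1}$. Equation (20) is the ordering found in lattice charmonium, where the four masses are 4195(13), 4217(16), 4285(14) and 4334(17) MeV [3].

In a flavor-singlet hybrid the color-octet pair can also annihilate into a gluon. The negative-energy partner of Eq. (2) is $\sqrt n\,(-i\sin\frac r2\,\sigma_r\chi',\ \cos\frac r2\,\chi')$. The transition current has frequency $2\omega$ and components
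$$j^0=i\,n\,s\,w_r,\qquad \vec j=n\,(c\,w_r\hat r+\vec w_\perp),\qquad \vec w=\chi'^\dagger\vec\sigma\chi .$$
Here $|\vec w|^2=2$ for a spin-triplet pair, and $\vec w=0$ for a spin singlet. The potential $A^\nu=-c^2j^\nu/[(2m+1)(2m+2)]$ has fields
$$\vec E=-\frac{i\,n\,c}{2m+1}\,(w_r\hat r+c\,\vec w_\perp),\qquad \vec B=\frac{n\,c\,s}{2m+1}\,\hat r\times\vec w .$$
These solve Maxwell's equations with source $j^\nu$ and obey the Neumann condition. A periodic solution exists only if the source is orthogonal to every resonant mode, so the amplitude $q\bar q\to g$ vanishes, as claimed.

Including the color-flavor factor $n_f/2$, the energy shift is
$$\frac{n_fg^2}{2}\int\frac{c^2\big(|\vec j|^2-|j^0|^2\big)}{(2m+1)(2m+2)}=n_f\lambda\,\frac{(m+1)\,u}{(2m+1)(2m+3)} .\tag{21}$$
It raises the singlet $(0,1,2)^{-+}$ hybrids and leaves the $1^{--}$ unchanged. (We exclude positive integer $2m$, where mixing with three gluons can occur.) For massless quarks, $E(\eta_1)-E(\pi_1)=n_f\alpha_s/3\pi$. The exotic channel thus violates the OZI rule at the same order as its fine structure, whereas the ordinary vector mesons do not. The corresponding annihilation effect is known in the bag model [7].

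The calculation can be checked in two independent ways.

First, at $m=0$ the classical theory is the reflection-even sector of QCD on $S^3$, whose order-$g^2$ Hamiltonian is the flat-space one-loop dilatation operator [16]. Each of our modes is an equal mixture of two chiralities. Pairs of opposite chirality have no spin splitting. Pairs of like chirality occur with probability one half, which the halved volume compensates. Our spin splittings must therefore equal differences of known anomalous dimensions, and they do. In units of $\lambda$:

| Our splitting | Flat-space operators | Known difference |
|---|---|---|
| $3N_c$, Eq. (9) | spin-2 and spin-0 pairs of self-dual field strengths [17] | $\frac76N_c+\frac{11}6N_c$ |
| $\zeta C_F=2C_F$ | tensor and scalar quark bilinears | $\frac12C_F+\frac32C_F$ |
| $\frac32\kappa=\frac32(N_c-C_F)$ | twist-3 and twist-4 quark-gluon operators [18] | $\frac12(3N_c-\frac13C_F)-\frac43C_F$ |

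Second, supersymmetry tests the self-energies. Replace the quarks by one massless adjoint Majorana fermion, a gluino, for which $\epsilon_q=\frac54N_c$. On a singlet pair $D=0$ and $D'=T_q\!\cdot\!T_g=-N_c$. The spin-0 gluino pair is then unshifted, while Eqs. (10) and (16) shift the spin-$\frac12$ gluino-gluon state by
$$\big(\tfrac54+\tfrac73-\tfrac73-\tfrac12\big)N_c\lambda=\tfrac34N_c\lambda .$$
These two states are superpartners and must shift equally. A gluino mass $\delta$ adds $2\delta$ to the first and $\delta$ to the second, so we need $\delta=3N_cg^2/16\pi^2$. This is exactly the magnitude of the anomaly-mediated mass that supersymmetry requires in AdS [19].

## 5 Hybrid Baryons

We now set $N_c=3$. Equation (13) gives $E_N=\bar B-\frac12\zeta\lambda$ and $E_\Delta=\bar B+\frac12\zeta\lambda$, where $\bar B=3\omega+\lambda(3\epsilon_q-2u)$.

The lightest baryons containing a gluon have three lowest-mode quarks in a color octet. Fermi statistics allows ${}^2N$, ${}^4N$ and ${}^2\Delta$, labelled by $2S+1$, together with a flavor singlet ${}^2\Lambda$ when there are three flavors. Coupling the $1^+$ gluon gives the nonstrange states
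$$(N_{1/2^+})^2,\quad(N_{3/2^+})^2,\quad N_{5/2^+},\quad\Delta_{1/2^+},\quad\Delta_{3/2^+},$$
which is the lattice multiplet [4].

Let $P^c_{ij}$, $P^s_{ij}$ and $P^f_{ij}$ exchange color, spin and flavor, so that $P^cP^sP^f=-1$. In the octet $\sum P^c_{ij}=0$. Using $T_i\!\cdot\!T_j=\frac12P^c_{ij}-\frac16$ and $\vec S_i\!\cdot\!\vec S_j=\frac12P^s_{ij}-\frac14$,
$$\sum_{i<j}T_i\!\cdot\!T_j=-\tfrac12,\qquad \sum_{i<j}T_i\!\cdot\!T_j\,\vec S_i\!\cdot\!\vec S_j=\tfrac18-\tfrac14\sum P^f_{ij}-\tfrac1{12}\sum P^s_{ij}.\tag{22}$$
The second sum equals $\frac18,\ -\frac18,\ -\frac58,\ \frac78$ for ${}^2N,\ {}^4N,\ {}^2\Delta,\ {}^2\Lambda$.

Quark $i$ and the gluon form a color $\mathbf 3$ when the other two quarks have $P^c_{jk}=-1$, and a $\bar{\mathbf 6}$ when $P^c_{jk}=+1$. In the $\mathbf 3$ the color factors are those of the meson, and the coefficient of $\lambda X$ in Eq. (16) is $\kappa$. In the $\bar{\mathbf 6}$ we have $T_q\!\cdot\!T_g=D'=-\frac12$ and $D=0$, so the coefficient is
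$$\kappa'=\frac1{m+2}\Big[\frac32+\frac1{2(m+1)}\Big].$$
The two cases have equal weight. The spin-independent terms of Eq. (5) then sum to $\bar B+\mathcal E_B$, with
$$\mathcal E_B=2+\lambda\left[3\Big(1+\frac u2+\frac1{(m+1)(m+2)}\Big)+\frac{4}{(m+2)(m+3)}\right].\tag{23}$$

The quark-gluon spin term is
$$\lambda\,\vec S_g\cdot(\kappa_+\vec S+\kappa_-\vec Y),\qquad \kappa_\pm=\tfrac12(\kappa\pm\kappa'),\qquad \vec Y=\sum_iP^s_{jk}P^f_{jk}\,\vec S_i .$$
By permutation symmetry, $\vec Y$ can be replaced by $3P^s_{12}P^f_{12}\vec S_3$. Let $\chi_\pm$ and $\varphi_\pm$ be the mixed-symmetry spin and flavor states that are even or odd under $1\leftrightarrow2$. Then $\vec S_3\to-\frac13\vec S$ in $\chi_+$, and $\vec S_3\to\vec S$ in $\chi_-$. This gives $\vec Y=-2\vec S$ for ${}^2\Delta$ and $\vec Y=2\vec S$ for ${}^2\Lambda$.

The even and odd spin-flavor components of ${}^2N$ are $(\chi_-\varphi_--\chi_+\varphi_+)/\sqrt2$ and $(\chi_-\varphi_++\chi_+\varphi_-)/\sqrt2$. Those of ${}^4N$ are $\chi_{3/2}\varphi_\pm$. The diagonal elements of $\vec Y$ vanish in both. The off-diagonal element of $\vec S_g\cdot\vec Y$ has magnitude $3z/\sqrt2$, where $z=|\langle\chi_{3/2}|\vec S_g\!\cdot\!\vec S_3|\chi_+\rangle|$ at fixed $J$.

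On this two-dimensional space, $\vec S_g\!\cdot\!\vec S_3$ has eigenvalues $-1$ and $\frac12$. Its diagonal elements are $(-\frac56,\frac13)$ for $J=\frac12$ and $(-\frac13,-\frac16)$ for $J=\frac32$. The determinant then gives $z^2=\frac29$ and $z^2=\frac59$ respectively.

The energies are $E=\bar B+\mathcal E_B+\lambda\,\delta$, where $\delta$ runs over the following values and eigenvalues. The matrices are in the basis $({}^2N,{}^4N)$.
$$\boxed{\ \begin{aligned}
N_{1/2}&:\ \begin{pmatrix}-\frac\zeta8-\kappa_+&\kappa_-\\ \kappa_-&\frac\zeta8-\frac52\kappa_+\end{pmatrix},&
N_{3/2}&:\ \begin{pmatrix}-\frac\zeta8+\frac12\kappa_+&\sqrt{5/2}\,\kappa_-\\ \sqrt{5/2}\,\kappa_-&\frac\zeta8-\kappa_+\end{pmatrix},\\[4pt]
N_{5/2}&:\ \tfrac18\zeta+\tfrac32\kappa_+,\\
\Delta_{1/2}&:\ \tfrac58\zeta-(\kappa_+-2\kappa_-),&\Delta_{3/2}&:\ \tfrac58\zeta+\tfrac12(\kappa_+-2\kappa_-),\\
\Lambda_{1/2}&:\ -\tfrac78\zeta-(\kappa_++2\kappa_-),&\Lambda_{3/2}&:\ -\tfrac78\zeta+\tfrac12(\kappa_++2\kappa_-).
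\end{aligned}\ }\tag{24}$$

For every $m$ one has $0<\kappa_-<\kappa_+$. The $N_{3/2}$ matrix therefore exceeds the $N_{1/2}$ matrix by a positive-definite matrix, and the other nonstrange levels exceed the diagonal entry $\frac\zeta8-\frac52\kappa_+$. The lightest nonstrange hybrid baryon is thus an $N_{1/2^+}$ at any quark mass.

For massless quarks $\kappa_+=\frac43$ and $\kappa_-=\frac13$. The ordinary baryons have $E_N=\frac92+2\lambda$ and $E_\Delta=\frac92+4\lambda$. The hybrids have $E=\frac{13}2+\gamma\lambda$, with:

| | $N_{1/2}$ | $N_{3/2}$ | $N_{5/2}$ | $\Delta_{1/2}$ | $\Delta_{3/2}$ | $\Lambda_{1/2}$ | $\Lambda_{3/2}$ |
|---|---|---|---|---|---|---|---|
| $\gamma$ | $\frac{22}{3}\mp\frac{\sqrt{97}}{12}$ | $\frac{101}{12},\ \frac{41}{4}$ | $\frac{143}{12}$ | $\frac{41}{4}$ | $\frac{45}{4}$ | $\frac{71}{12}$ | $\frac{107}{12}$ |

Apart from one degeneracy, the nonstrange ordering is the one Barnes and Close found in the bag model [8].

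We can now compare the spin-independent excitation energies in Eqs. (17) and (23). Restoring the radius,
$$\boxed{\ \mathcal E_M-\mathcal E_B=\frac{\alpha_s}{\pi L}\,\frac{4}{3(m+2)(m+3)}\ }\tag{25}$$
The free gluon energy, its self-energy and all the Coulomb terms cancel in this difference. They depend only on the quarks forming a color octet, and not on how many quarks there are. Only the direct Compton graph distinguishes a meson from a baryon.

For massless quarks $\mathcal E_M=2+\frac{62}{9}\lambda$ and $\mathcal E_B=2+\frac{60}{9}\lambda$, so even the order-$\alpha_s$ corrections agree to about 3%. The difference falls as $1/m^2$ for heavy quarks.

The dependence on the quark mass is also weak for light quarks. It is absent at leading order, and the coefficient of $\lambda$ in $\mathcal E_M$ moves only from $6.89$ to $7.69$ between $m=0$ and $m=1$. For $m\gg1$ it grows as $\frac32\sqrt{2\pi m}$, which is the Coulomb cost of turning a singlet pair into an octet.

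## 6 Conclusions

In a small AdS space, the picture of hybrids suggested by lattice calculations follows analytically from QCD. The boundary condition that enforces color neutrality selects a chromomagnetic excitation, and hybrids are distinct from conventional hadrons through order $\alpha_s$. Their fine structure is given by Eqs. (19) and (24), the $\eta_1$–$\pi_1$ splitting by Eq. (21), and the small departure from a common meson-baryon excitation energy by Eq. (25).

These results are controlled for $L\Lambda_{\rm QCD}\ll1$, and for heavy quarks they also need $\alpha_s\sqrt m\ll1$. They are not predictions of flat-space masses, for which lattice QCD remains the quantitative tool, and they say nothing about decay widths. The smooth connection to large $L$ is a conjecture [10]. The agreement of the level ordering with the lattice supports that conjecture but does not prove it.

The interactions in Eqs. (13) and (16) apply to any state built from quarks and one gluon in the lowest modes. Extending them by one level would give the positive-parity exotics $0^{+-}$ and $2^{+-}$. A calculation at order $\alpha_s^2$ would test how stable the ordering is as the space grows.
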